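\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Simple Tight Bound on Stabilization Time\\ in Minority Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a minority process, the nodes of a graph keep recoloring themselves with the color that is rarest among their neighbors. Papp and Wattenhofer showed that stabilization may need $\Omega(n^{2-\epsilon})$ steps for any $\epsilon>0$, even when a benevolent player decides which nodes act and may let many of them act at once. We give a short proof that uses one kind of gadget and one recursive step. The proof also removes the $\epsilon$: we obtain graphs on which every execution takes $\Omega(n^2)$ steps, which is optimal.
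\end{abstract}

\section{Introduction}

Suppose that every bakery in a town closes on either Sunday or Monday, and prefers the day on which fewer of its nearby competitors are closed. When one owner changes her day, some of her neighbors may want to change theirs, and sooner or later she may have to reconsider. Could a mediator who knows the whole town settle the matter quickly, just by calling on the owners in a clever order?

This is a question about \emph{minority processes}. The nodes of a graph are colored, and a node may switch to the rarest color in its neighborhood whenever this lowers the number of its \emph{conflicts}, that is, of its monochromatic edges. The process stabilizes when no such switch is left. If nodes act one at a time, then every step lowers the total number of conflicts, so on $n$ nodes there are at most $\binom n2$ steps.

Papp and Wattenhofer \cite{PW} proved that the mediator cannot always do much better than this. For every $\epsilon>0$, they construct graphs that need $\Omega(n^{2-\epsilon})$ steps under any schedule, sequential or concurrent. They first assemble six kinds of gadgets into a graph that needs $\Omega(n^{3/2})$ steps, and then modify it by adding a hierarchy of systems that recharge each other.

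We replace all of this by one gadget, the \emph{timer}. Once started, a timer runs for many steps and stops with all its colors inverted. Since the two colors are symmetric, it can then be started again without any repair. In Section~\ref{sec:timer}, we add a chain of eleven sets of nodes to a timer, and obtain a new timer that runs the old one three times. In Section~\ref{sec:rec}, we repeat this $i$ times. Each switch in our graphs lowers the number of conflicts by exactly one, so the number of edges grows only as fast as the running time, and these edges fit on $O(3^{i/2})$ nodes. This gives a lower bound of $\Omega(n^2)$, which implies the theorem of \cite{PW} and matches the upper bound.

\section{Related work}

The closest result is the bound of $\Omega(n^{2-\epsilon})$ in \cite{PW}. That paper also proves $\Omega(n^2)$ for an adversarial order of switches. Its authors have further studied weighted graphs \cite{PWweighted}, stricter switching rules \cite{PWprop} and random initial colorings \cite{PWrandom}. We know of no other proof of their benevolent bound, and of no improvement on it. From \cite{PW} we take the models, the fixed nodes and the reduction to two colors. Two further ideas also appear there: neighbors of alternating colors can pull a set of nodes back and forth, and $O(\sqrt{w})$ nodes suffice to deliver $w$ conflicts.

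With two colors, the sequential process is the FLIP local search for Max-Cut. On weighted graphs, all executions from a given cut can be exponentially long \cite{SY}, even with maximum degree four \cite{MT}. Michel and Scott \cite{MS} gave a simple example of this, in which a path starts a smaller instance three times through its first vertex, and each time waits for its last vertex. \emph{Our recursion follows their pattern.} Their edge weights are signed, and grow by a factor of $8$ whenever the running time triples. Our contribution is to realize the pattern in a simple unweighted graph whose number of nodes grows only by a factor of $\sqrt3$ per level, on average. Recently, Heimann, Hoang and Hougardy \cite{HHH} have used related recursions for other weighted local search problems, including one in which every move gains exactly one.

In majority processes, nodes move to the most frequent color instead. There, Frischknecht, Keller and Wattenhofer \cite{FKW} showed that a benevolent player needs only $O(n)$ steps. The synchronous majority process reaches a period of at most two \cite{GO} within $O(n^2)$ steps (see \cite{KMN}), and \cite{FKW} gives a lower bound of $\Omega(n^2/\log^2 n)$. Our construction closes this gap as well.

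The proofs below do not depend on any of these results.

\section{Definitions and background}

\subsection{Models}

A model determines which of the nodes that want to switch do so in the next step. We use the seven models of \cite{PW}, with the same letters.
\begin{enumerate}[label=\Alph*.,itemsep=0pt]
\item \textbf{Sequential adversarial:} one node, picked so as to delay stabilization.
\item \textbf{Sequential benevolent:} one node, picked so as to stabilize as early as possible.
\item \textbf{Independent benevolent:} any independent set of them, picked with the same aim.
\item \textbf{Free benevolent:} any set of them, picked with the same aim.
\item \textbf{Concurrent synchronous:} all of them.
\item \textbf{Sequential random:} a uniformly random one.
\item \textbf{Concurrent random:} each of them independently with probability $p>0$.
\end{enumerate}

\subsection{Preliminaries}

All graphs are simple, undirected and unweighted. Unless stated otherwise, the colors are black and white, and \emph{inverting} a coloring means exchanging the two. A node is \emph{switchable} if more than half of its edges are conflicts. In a \emph{step}, a nonempty set of switchable nodes change their color. An \emph{execution} is a sequence of steps that continues as long as some node is switchable, and its length is its \emph{stabilization time}.

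Each model produces an execution, once we delete the steps of model G in which nothing happens. A lower bound on the length of all executions therefore holds in all seven models.

\subsection{General tools in the construction}\label{sec:tools}

\subparagraph*{Links.}
We need to spread a given number of edges evenly between two disjoint sets of nodes. Number the nodes of each set $X$ from $0$ to $|X|-1$, once and for all. The \emph{$w$-share} of node $t$ of $X$ is the number of integers $0\le e<w$ with $e\equiv t \pmod{|X|}$. Thus all shares are positive if $w\ge|X|$, and lowering $w$ by $s|X|$ lowers every share by exactly $s$.

A \emph{link of size $w$} between $X$ and $Y$ is a bipartite graph in which the degree of every node is its $w$-share. It exists whenever $w\le|X||Y|$. Indeed, split the list $0,\dots,w-1$ into intervals, one for each node of $X$, of length equal to its share. For each $e$ in the interval of a node, join that node to node $e \bmod |Y|$ of $Y$. No interval is longer than $\lceil w/|X|\rceil\le|Y|$, so no edge is repeated. If $w=|X||Y|$, the link is a complete bipartite graph.

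\subparagraph*{More colors.}
As in \cite{PW}, it suffices to treat two colors. Given a black and white graph on $n$ nodes, add a class of $n$ nodes in each further color, and join each new node to all nodes outside its class. An original node sees each new color $n$ times, which is more often than it sees black or white. So it never takes a new color, the new nodes never have a conflict, and the executions stay the same. For a constant number of colors, the graph has $O(n)$ nodes.

\section{Construction for benevolent models}\label{sec:timer}

This section defines timers, gives a small one, and shows how to triple the duration of a timer.

\subparagraph*{Timer.}
Let $H$ be a colored graph with a set $I$ of $d$ \emph{input} nodes and an \emph{output} node $z\notin I$, where $I$ and $z$ all have the same initial color. To describe how $H$ behaves, we attach two sets of external nodes whose colors we prescribe and hold constant: a set $P$ of $a$ nodes, each joined to all of $I$, and a set $Q$ of $g$ nodes, each joined to $z$. We call $H$ a \emph{timer of type $(d,a,g)$ and duration $T$} if it has the following two properties.

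\begin{description}
\item[Waiting.] If some node of $P$ differs in color from $I$, then no node of $H$ is switchable in the initial coloring, whatever the colors in $Q$.
\item[Running.] If all of $P$ has the initial color of $I$ and all of $Q$ has the other color, then every execution is finite, has at least $T$ steps, and ends with the coloring of $H$ inverted. Node $z$ switches only in the last step, and adjacent nodes of $H$ are never switchable at the same time.
\end{description}

We call such an execution a \emph{run}. By the symmetry of the colors, after a run $H$ is again a timer of the same type and duration.

\subparagraph*{Basic timer.}
Take the complete bipartite graph with $3$ black and $23$ white nodes. Let two of the black nodes be the inputs, and let the third be $z$. We claim that this is a timer of type $(2,24,22)$ and duration $1$.

With $P$ and $Q$ attached, an input needs conflicts on $24$ of its $47$ edges to switch, a white node on $2$ of its $3$, and $z$ on $23$ of its $45$. Hence nothing is switchable unless all of $P$ is black. Now let $P$ be black and $Q$ white. Then the inputs are switchable at once, the $23$ white nodes become switchable exactly when both inputs have switched, and $z$ exactly when all $23$ have switched. No node switches back, since the majority of its edges that made it switch stay free of conflicts.

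\subparagraph*{Tripling chain.}
Let $H$ be a timer of type $(d,a,g)$ and duration $T$, with $I$ and $z$ white, and assume that
\begin{equation}\label{eq:fit}
2d+17\le g\le 3a.
\end{equation}
We extend $H$ to a graph $H^*$ by adding \emph{layers} $X_1,\dots,X_{11}$, with the sizes given in Table~\ref{tab:chain}. Their nodes are the \emph{chain nodes}. The inputs of $H^*$ are the nodes of $X_1$, and its output is the single node of $X_{11}$. We treat the external sets $P$ and $Q$ of $H^*$ as two more layers: $X_0$, of size $3d+18$, and $X_{12}$, of size $3a-1$. For $1\le j\le11$, layer $X_j$ is initially black if $j$ is odd and white if $j$ is even.

For $k=1,2,3$, we call $D_k=X_{3k-2}$ a \emph{driver} and $G_k=X_{3k}$ a \emph{gate}. Driver $D_k$ will start the $k$-th run of $H$, and gate $G_k$ will hold up the chain until this run is over. The new edges are as follows (see Figure~\ref{fig:chain}).
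\begin{itemize}[itemsep=0pt]
\item Every driver node is joined to all of $I$, and every gate node is joined to $z$.
\item Layers $X_{j-1}$ and $X_j$ are joined by a link of size $w_j$, where $w_1,\dots,w_{11}$ are given in Table~\ref{tab:chain} and $w_{12}=3a-1$.
\end{itemize}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.05cm,y=1cm]
\draw[dashed] (0,0)--(1,0) (11,0)--(12,0);
\draw (1,0)--(11,0);
\draw[rounded corners,gray] (3.2,-2.7) rectangle (6.8,-1.5);
\foreach \j in {1,4,7} \draw[thick] (\j,0)--(4,-1.9);
\foreach \j in {3,6,9} \draw[thick] (\j,0)--(6,-1.9);
\foreach \j in {1,3,5,7,9,11} \draw[fill=black] (\j,0) circle (4pt);
\foreach \j in {2,4,6,8,10} \draw[fill=white] (\j,0) circle (4pt);
\foreach \j in {0,12} \draw[fill=gray!40] (\j,0) circle (4pt);
\foreach \j in {0,...,12} \node at (\j,0.45) {\small $X_{\j}$};
\foreach \j/\k in {1/1,4/2,7/3} \node at (\j,0.95) {\small $D_{\k}$};
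\foreach \j/\k in {3/1,6/2,9/3} \node at (\j,0.95) {\small $G_{\k}$};
\draw[fill=white] (4,-1.9) circle (4pt);
\draw[fill=white] (6,-1.9) circle (4pt);
\node at (4,-2.35) {\small $I$};
\node at (6,-2.35) {\small $z$};
\node at (5,-2.15) {$H$};
\end{tikzpicture}
\caption{The timer $H^*$. Each circle stands for a set of nodes; the gray sets are external.}
\label{fig:chain}
\end{figure}

\begin{table}[t]
\centering\small
\setlength{\tabcolsep}{4.5pt}
\begin{tabular}{l ccc ccc ccc cc}
\toprule
$j$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 & 10 & 11\\
 & $D_1$ & & $G_1$ & $D_2$ & & $G_2$ & $D_3$ & & $G_3$ & & \\
\midrule
$|X_j|$ & $a$ & $3a$ & $g$ & $a$ & $3a$ & $g$ & $a$ & $3a$ & $g$ & $3a$ & $1$\\
$w_j/a$ & $3d{+}18$ & $2d{+}17$ & $2d{+}14$ & $2d{+}14$ & $d{+}13$ & $d{+}10$ & $d{+}10$ & $9$ & $6$ & $6$ & $3$\\
$s_j$ & $d{+}1$ & $1$ & $0$ & $d{+}1$ & $1$ & $0$ & $d{+}1$ & $1$ & $0$ & $1$ & $1$\\
\bottomrule
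\end{tabular}
\caption{Sizes of the layers and links, and the resulting values $s_j=(w_j-w_{j+1})/|X_j|$.}
\label{tab:chain}
\end{table}

All these links exist. For $j=1,11,12$ they are complete, and for $2\le j\le10$, condition \eqref{eq:fit} gives
\[
3a\le w_j\le a(2d+17)\le ag\le|X_{j-1}||X_j|.
\]
The neighbors of a chain node in the previous layer are its \emph{predecessors}, and those in the next layer are its \emph{successors}. As $X_1,\dots,X_{11}$ have at most $3a$ nodes each, every chain node has at least one predecessor and one successor.

The numbers are chosen to produce the last row of the table. A node of $X_j$ with $m$ predecessors has $m-s_j$ successors. Adding the $d$ neighbors that a driver node has in $H$, and the one that a gate node has, we obtain the key property:
\begin{equation}\label{eq:deg}
\text{a chain node with $m$ predecessors has degree }
\begin{cases}
2m+1 & \text{in a gate,}\\
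2m-1 & \text{elsewhere.}
\end{cases}
\end{equation}
So it needs $m+1$ conflicts to switch if it is in a gate, and $m$ conflicts otherwise. In particular:
\begin{enumerate}[label=(\roman*)]
\item A chain node that has no conflict with its predecessors is not switchable, unless it is a gate node in conflict with $z$ and with all its successors.
\end{enumerate}

\subparagraph*{Effect of the chain on $H$.}
Call a layer \emph{untouched} if none of its nodes has switched, and \emph{finished} if each has switched exactly once. The three drivers have equal size, and start out black, white and black. If the drivers before $D_k$ are finished and those after it are untouched, then of the two drivers other than $D_k$, one is entirely white and the other entirely black. Their effects on $I$ cancel, so $H$ behaves as if $P=D_k$. In the same way, if the gates before $G_k$ are finished and those after it are untouched, then $H$ behaves as if $Q=G_k$.

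\subparagraph*{The new timer waits.}
Consider the initial coloring of $H^*$, with a white node in $X_0$ and any colors in $X_{12}$. Then $H$ waits, because $P=D_1$ is black and $I$ is white. A node of $X_1$ has conflicts only with predecessors, and not with all of them, so it is not switchable by \eqref{eq:deg}. No other chain node is switchable, by (i).

\subparagraph*{The new timer runs.}
Now let $X_0$ be black and $X_{12}$ white. We regard $X_0$ as a white layer that is already finished, and $X_{12}$ as untouched. A state of an execution is \emph{orderly} if every chain node has switched at most once, and only after all its predecessors. An unswitched chain node is \emph{ready} if all its predecessors have switched.

In an orderly state, all layers before a finished layer are finished, and all layers after an untouched layer are untouched, because every chain node has a successor and a predecessor. Moreover, an edge of a link is a conflict exactly when its earlier end has switched and its later end has not. An unswitched node thus has no conflict with its successors, and \eqref{eq:deg} gives two more rules for orderly states:
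\begin{enumerate}[label=(\roman*),start=2,itemsep=0pt]
\item An unswitched gate node is switchable if and only if it is ready and has the color of $z$.
\item Any other unswitched chain node, provided it has no conflict with $I$, is switchable if and only if it is ready.
\end{enumerate}

Fix an execution. Let \emph{round $k$} consist of the states in which $z$ has switched exactly $k-1$ times, and write $G_4=X_{12}$. We show by induction on the steps that there are at most four rounds, and that in round $k$ the following invariant holds.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The state is orderly, $D_1,\dots,D_{k-1}$ are finished, and $G_k$ is untouched.
\item If $k=4$ or $D_k$ is not finished, then $H$ is \emph{at rest}: it has its initial coloring, inverted $k-1$ times. Otherwise, $H$ is in a run that started from this coloring.
\end{enumerate}
This is true initially. Suppose it is true in the current state. Note that for $k\le3$, the color of $z$, and that of $I$ at rest, is opposite to the initial color of $D_k$ and $G_k$. For $k\ge2$, it equals the initial color of $G_{k-1}$.

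We first claim that \emph{the switchable chain nodes are exactly the ready nodes in the layers before $G_k$}. There are three cases.
\begin{itemize}
\item \emph{Switched nodes.} They have no conflict with their predecessors. Those in $G_{k-1}$ have no conflict with $z$. Those in earlier gates have no conflict with their successors, which lie in finished drivers. By (i), none is switchable.
\item \emph{Unswitched nodes before $G_k$.} By (a), the only gate that can contain them is $G_{k-1}$, where they have the color of $z$. The only driver that can contain them is $D_k$, where they have no conflict with $I$, by (b). By (ii) and (iii), they are switchable exactly when ready.
\item \emph{Chain nodes in $G_k$ or later.} Those in $G_k$ do not have the color of $z$, and the later ones have no conflicts in the links. By (ii) and (i), none is switchable.
\end{itemize}
This proves the claim. In particular, the next step keeps the state orderly and $G_k$ untouched.

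We turn to $H$, and suppose first that it is at rest. By (a), it behaves as if $P=D_{\min(k,3)}$ and $Q=G_{\max(k-1,1)}$. Some node of $P$ differs in color from $I$: for $k\le3$, take an unswitched node of $D_k$; for $k=4$, all of $D_3$ is white and $I$ is black. Hence $H$ waits, and keeps its coloring in the next step.

Suppose instead that $k\le3$ and $D_k$ is finished. Then $H$ behaves as if $P=D_k$ and $Q=G_k$. These layers have the colors required for a run, and by the claim they keep them for the rest of the round. So any switches in $H$ continue the run. If $z$ switches, then the run ends and $H$ has been inverted once more. At that moment $D_k$ is finished, while $G_k$ and all later layers are untouched, so the invariant holds for round $k+1$. This completes the induction.

It remains to read off the running property. Every step switches a new chain node or advances one of at most three runs of $H$, so the execution is finite. It cannot stop during a run. Nor can it stop while a layer before $G_k$ is unfinished, because the first such layer contains a ready node. It therefore ends in round $4$, with every chain node switched once and $H$ inverted three times. Thus $H^*$ is inverted, and the three successive runs took at least $3T$ steps.

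The output of $H^*$ is ready only when $X_{10}$, and hence every earlier layer, is finished. This happens in round $4$, when $H$ waits, so the output switches only in the last step. Finally, two ready nodes are never adjacent, and neither are two switchable nodes of $H$. While $H$ runs, the switchable chain nodes lie in $X_{3k-1}$, which has no neighbors in $H$. So adjacent nodes of $H^*$ are never switchable together. We have proved the following.

\begin{lemma}\label{lem:triple}
A timer of type $(d,a,g)$ and duration $T$ with $2d+17\le g\le3a$ can be extended to a timer of type $(a,\,3d+18,\,3a-1)$ and duration $3T$ by adding $15a+3g+1\le24a+1$ nodes.
\end{lemma}

\section{Recursive construction}\label{sec:rec}

We now apply Lemma~\ref{lem:triple} repeatedly, starting from the basic timer $H_0$. Let
\[
a_i=11\cdot3^{\lceil i/2\rceil}-9\quad(i\ge0),\qquad g_0=22,\qquad g_i=3a_i-1\quad(i\ge1).
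\]
The sequence $a_i=2,24,24,90,90,\dots$ is nondecreasing and satisfies $a_{i+2}=3a_i+18$. We also have $2a_i+17\le g_i\le3a_{i+1}$ for all $i$. For $i=0$ this reads $21\le22\le72$, and for $i\ge1$ it follows from $24\le a_i\le a_{i+1}$. Hence for every $i$ we obtain a timer $H_i$ of type $(a_i,a_{i+1},g_i)$ and duration $3^i$, with at most
\[
26+\sum_{j=1}^{i}(24a_j+1)=O(3^{i/2})
\]
nodes. Its inputs are black.

To supply the external nodes, add a complete bipartite graph with $3a_{i+1}$ black nodes on one side and $3a_{i+1}$ white nodes on the other. Choose $P$ from the black side and $Q$ from the white side. Each of these \emph{fixed nodes} has $3a_{i+1}$ fixed neighbors of the opposite color and at most $a_i$ other neighbors, so none of them ever becomes switchable. Every execution on the resulting graph is therefore a run of $H_i$.

This graph has at most $C\cdot3^{i/2}$ nodes, for an absolute constant $C$. Given $n\ge C$, take the largest $i$ with $C\cdot3^{i/2}\le n$, and enlarge one side of the fixed bipartite graph until there are exactly $n$ nodes. Every execution then has at least $3^i>n^2/(3C^2)$ steps. This proves our main result.

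\begin{theorem}\label{thm:main}
For every sufficiently large $n$, there is a two-colored graph on $n$ nodes on which every execution stabilizes, but only after $\Omega(n^2)$ steps. In particular, its stabilization time is $\Omega(n^2)$ in each of the models A--G.
\end{theorem}

By Section~\ref{sec:tools}, the bound extends to any constant number of colors. Since switching one node at a time takes at most $\binom n2$ steps, the worst case in the benevolent models B, C and D is $\Theta(n^2)$.

As in \cite{PW}, the handling of ties plays no role. Every node of $H_i$ has odd degree: this holds in the basic timer, it holds for new chain nodes by \eqref{eq:deg}, and an extension raises the degree of an old node by $0$, $2a$ or $2g$. The fixed nodes always have a strict majority of neighbors in the opposite color. So no node ever sees black and white equally often.

The absence of ties also lets us use the standard correspondence with majority processes. Let $x_0,x_1,\dots$ be the colorings in model E, continued as a constant sequence after stabilization. Each step gives every node the strict minority color of its neighborhood. If we invert $x_t$ for all odd $t$, then each step gives every node the strict majority color, so we obtain the synchronous majority process. Since adjacent nodes never switch together in our minority process, its number of conflicts drops in every step until it stabilizes. Hence $x_{t+2}\ne x_t$ whenever $x_t$ is not stable, and the same is true after the inversions.

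\begin{corollary}
There are two-colored graphs on $n$ nodes on which the synchronous majority process needs $\Omega(n^2)$ steps to reach a period of at most two.
\end{corollary}

\end{document}
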